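\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Random geometric graphs with arbitrary connection functions]
{Infinite random geometric graphs\\ with arbitrary connection functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an infinite random sample of points in $\R^n$, and join $x$ and $y$
independently with probability $g(x-y)$. When $g$ is a multiple of the
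indicator of a norm ball, the graph is known to have a unique isomorphism
type exactly for the $L_\infty$-norm. We settle the question for every
measurable $g$ of bounded support: the type is unique if and only if the
supports of $g$ and $1-g$ are unions of cubes of one lattice grid, and
otherwise two independent samples are almost surely non-isomorphic. We also
determine exactly when the graphs of two such functions can be coupled to be
isomorphic. For unbounded support, we show that no Borel criterion for
uniqueness exists.
\end{abstract}

\maketitle

\section{Introduction}

In many models of spatial networks, the chance that two nodes are linked
depends on their relative position. A sharp cut-off at a fixed distance is
the simplest rule of this kind, but a radio link, for instance, may be certain
at short range, unreliable further out, and sensitive to direction. The
\emph{random connection model} allows for this by joining $x$ and $y$ with
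probability $g(x-y)$, for an arbitrary function $g$; see the book \cite{mr}.
We ask what remains of $g$, and of the randomness, when the nodes become
dense.

Without geometry, nothing remains: by a theorem of Erd\H{o}s and R\'enyi
\cite{er}, $G(\N,p)$ is almost surely isomorphic to one fixed graph, the same
for all $p\in(0,1)$. Bonato and Janssen \cite{bj} found a geometric
counterpart. In their model $\mathrm{LARG}(V,\delta,p)$, points of a countable
set $V$ at distance less than $\delta$ are joined with probability $p$. For
dense subsets of $\R^n$ with the $L_\infty$-metric they obtained a single
isomorphism type $GR_n$, and they showed that uniqueness fails in the
Euclidean plane. (For uniqueness one assumes that no two vertices differ by a
multiple of $\delta$ in any coordinate.) Balister, Bollob\'as, Gunderson,
Leader and Walters \cite{bbglw} proved that in every other finite-dimensional
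normed space, almost all countable dense sets give almost surely
non-isomorphic graphs. Later work has treated circles \cite{as}, the Urysohn
space \cite{bkz}, and infinite-dimensional Banach spaces \cite{bwz,bjq,wtl}.
These papers vary the space and keep the rule for adding edges. We stay in
$\R^n$ and let the rule be arbitrary.

A \emph{connection function} is an even Borel function $g:\R^n\to[0,1]$ which
is not almost everywhere zero. It has \emph{finite range} if it vanishes
outside a bounded set. The vertices of the random graph $G(g)$ are independent
points $X_1,X_2,\dots$ with a common, almost everywhere positive density. Given
the vertices, $X_i$ and $X_j$ are joined independently with probability
$g(X_i-X_j)$. Our results hold for any choice of the densities involved, so
the notation omits them. The LARG model on a random dense subset of a normed
space is the case where $g$ is $p$ times the indicator of a ball.

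Call $g$ \emph{cubical} if, in some linear coordinates, each open cube
$z+(0,1)^n$ with $z\in\Z^n$ is of one of three kinds: $g=0$ almost everywhere
on it, $g=1$ almost everywhere on it, or neither of these holds on any ball
inside it. Our first result is that \emph{for $g$ of finite range, $G(g)$ has
a unique isomorphism type if and only if $g$ is cubical}; see
Theorems~\ref{unique} and~\ref{non}. No convexity, continuity or regularity
of boundaries is assumed. A convex union of grid cubes is a box, so this
contains both the uniqueness of $GR_n$ and its converse for typical sets in
\cite{bbglw}. It also gives infinitely many unique graphs in each dimension.

We then solve the isomorphism problem for the whole model.
Theorem~\ref{classify} gives a geometric condition on two functions of finite
range which is necessary and sufficient for their graphs to be isomorphic
under some coupling. One consequence is that part of the theorem of Bonato and
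Janssen survives for every norm: the distribution of the isomorphism type
depends neither on $p$ nor on the density (Corollary~\ref{nop}). Finally, the
finite range hypothesis cannot be removed. Without it, the functions with a
unique isomorphism type do not even form a Borel set (Theorem~\ref{wild}).

Following \cite{bj}, we shorten isomorphism type to \emph{isotype}. We say
that $G(g)$ has a \emph{unique isotype} if it is almost surely isomorphic to
one fixed graph. A \emph{coupling} of two models is a realization of both on
one probability space. For a Borel function $\phi\ge0$, $\supp\phi$ is the
closed support of the measure $\phi\,dx$. Almost everywhere (a.e.) refers to
Lebesgue measure, and balls are open. For descriptive set theory see
\cite{kechris}.

\section{Cell systems and geometrically e.c.\ graphs}\label{geo}

The graph $GR_n$ is characterized in \cite{bj} by the geometrically
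existentially closed (e.c.)\ property. In this section we prove an adjacency
property of the same kind for $G(g)$. We begin with the geometry to which it
refers.

Fix linear coordinates $\R^n=U\times\R^d$, where $0\le d\le n$. A \emph{cube}
is a set $\{u\}\times(z+(0,1)^d)$ with $u\in U$ and $z\in\Z^d$. The cubes
partition $\Omega=U\times(\R\setminus\Z)^d$, and $Q(v)$ denotes the cube
containing $v$. A \emph{step map} is a map
\[
(u,t_1,\dots,t_d)\mapsto(u+a,f_1(t_1),\dots,f_d(t_d)),
\]
where $a\in U$ and each $f_j$ is an increasing homeomorphism of $\R$ with
$f_j(t+1)=f_j(t)+1$. For $d=n$ these are step-isometries in the sense of
\cite{bj}.

A \emph{cell system} $\cC$ consists of such coordinates and a compact group
$H$ of linear maps, each of which preserves $U$ and permutes the vectors
$\pm e_1,\dots,\pm e_d$ of the standard basis of $\R^d$. The step maps and $H$
generate a group $\Gamma_\cC$, in which the step maps are normal. The
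\emph{cell} of $v\in\Omega$ is $[v]=HQ(v)$. Let $m_v$ be the law of $hq$, where
$h\in H$ and $q\in Q(v)$ are independent and uniform. This measure depends only
on $[v]$, and gives positive mass to each ball meeting $[v]$. Since $H$
preserves Lebesgue measure,
\begin{equation}\label{dis}
\int\phi(v)\,dv=\int\Big(\int\phi\,dm_v\Big)dv
\qquad\text{for Borel }\phi\ge0.
\end{equation}

Put $\bar\phi(v)=1$ if $\int\phi\,dm_v>0$, and $\bar\phi(v)=0$ otherwise. Call
$\phi$ \emph{spread} if, for a.e.\ $v$ with $\bar\phi(v)=1$, we have
$\int_B\phi\,dm_v>0$ for every ball $B$ meeting $[v]$. A connection function
$g$ is \emph{adapted} to $\cC$ if $g$ and $1-g$ are spread. Its \emph{pattern}
then labels a cell \emph{empty} if $\bar g=0$ there, \emph{full} if
$\overline{1-g}=0$ there, and \emph{mixed} otherwise. Patterns that agree a.e.\
are identified. A pair $x,y$ \emph{obeys the pattern} unless it is an edge with
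$[x-y]$ empty, or a non-edge with $[x-y]$ full.

Two extreme cases, both with $H$ trivial, are worth noting. The functions
adapted to such a system with $d=n$ are the cubical ones. If $d=0$, then cells
are points, every $g$ is adapted, and the pattern records the sets $\{g=0\}$
and $\{g=1\}$.

A tuple $x=(x_1,\dots,x_k)$ is \emph{generic} if $x_i-x_j\in\Omega$ for
$i\ne j$. Its \emph{shape} is the $H$-orbit of the array
$(Q(x_i-x_j))_{i\ne j}$. The group $\Gamma_\cC$ preserves shapes. Conversely,
\begin{equation}\label{pl}
\text{tuples of equal shape are related by a piecewise linear member of }
\Gamma_\cC.
\end{equation}
Indeed, after applying an element of $H$ the arrays agree, and the
$U$-components of the two tuples differ by a translation. If $t_i$ and $t_i'$
are their entries in one of the last $d$ coordinates, then
$t_i+m\mapsto t_i'+m$ ($m\in\Z$) is increasing, and we interpolate linearly.

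Almost surely all tuples of distinct vertices of $G(g)$ are generic. The
\emph{type} $\tau(x)$ of such a $k$-tuple consists of its shape and the
labelled graph that it induces. As $H$ is compact, types lie in a standard
Borel space $T_k$. A Borel set $E\subseteq T_{k+1}$ is \emph{available} at $x$
if the points $z$ with the following property form a set of positive measure:
$z$ can be joined to some of the $x_i$ so that all pairs $z,x_i$ obey the
pattern and the resulting type is in $E$.

The maps in \eqref{pl} preserve null sets and the cells of differences, so
availability depends only on $\tau(x)$. It is a Borel condition on the
positions and edges of $x$. By Lusin's separation theorem, there is therefore
a Borel set $E^*\subseteq T_k$, depending only on $E$ and the pattern, such
that $E$ is available at $x$ if and only if $\tau(x)\in E^*$.

\begin{theorem}\label{ec}
Let $g$ be adapted to $\cC$, let $k\ge1$, and let $E\subseteq T_{k+1}$ be
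Borel. With probability $1$, the following holds for all $k$-tuples $x$ of
distinct vertices of $G(g)$: some further vertex $w$ has $\tau(x,w)\in E$ if
and only if $\tau(x)\in E^*$.
\end{theorem}

Suppose that $d=n$, that $H$ is trivial, and that $\pi$ is a pattern. A
\emph{geometric $\pi$-graph} is a graph on a countable dense subset of $\R^n$,
with all differences of distinct vertices in $\Omega$, such that
\begin{itemize}
\item[($i$)] all pairs of vertices obey $\pi$, and
\item[($ii$)] if $x_1,\dots,x_k$ are vertices, $(x_1,\dots,x_k,z)$ is generic,
and adjacencies between $z$ and the $x_i$ are prescribed so as to obey $\pi$,
then some vertex $w$ has these adjacencies and satisfies
$Q(w-x_i)=Q(z-x_i)$ for all $i$.
\end{itemize}
Here $T_{k+1}$ is countable, so Theorem~\ref{ec} applies to all singletons at
once. The singleton described in ($ii$) is available, since all points near
$z$ give the same cubes. Condition ($i$) clearly holds almost surely, and we
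obtain the following.

\begin{corollary}\label{pigraph}
If $g$ is cubical with pattern $\pi$, then $G(g)$ is almost surely a geometric
$\pi$-graph.
\end{corollary}

The difficulty in Theorem~\ref{ec} is that $g$ may be the indicator of a very
irregular set. Two translates of such a set can both have positive measure in
every ball and still be disjoint. The next lemma, a relative of Steinhaus's
theorem on difference sets, shows that almost no configuration behaves in this
way.

\begin{lemma}\label{stein}
Let $S$ be a $\Gamma_\cC$-invariant Borel set of generic $(k+1)$-tuples, and
let $\phi_1,\dots,\phi_k:\R^n\to[0,1]$ be spread. For a.e.\ $x\in(\R^n)^k$,
\[
\int\one_S(x,z)\prod_{i=1}^k\phi_i(z-x_i)\,dz>0
\iff
\int\one_S(x,z)\prod_{i=1}^k\bar\phi_i(z-x_i)\,dz>0 .
\]
\end{lemma}

\begin{proof}
We change one factor at a time. By symmetry, it suffices to replace $\phi_k$
by $\bar\phi_k$ when the other factors are arbitrary Borel functions
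$\psi_i:\R^n\to[0,1]$. Fix a bounded Borel set $Z$ of $k$-tuples, and put
\[
\Phi(c)=\int_Z\one_S(x,x_k+c)\prod_{i<k}\psi_i(x_k+c-x_i)\,dx .
\]

We show that $\Phi$ is continuous on each cell. Let $c_m\to c$ within a cell.
It is enough that each factor converges in $L^1(Z)$ along a subsequence. For
the factors $\psi_i$ this is the continuity of translation in
$L^1_{\rm loc}$. For $\one_S$, write $c_m=h_mq_m$ with $h_m\in H$ and
$q_m\in Q(c)$, and pass to a subsequence with $h_m\to h$. Then $q_m\to
q=h^{-1}c$. This point lies in $\Omega$, and hence in $Q(c)$. For a.e.\ $y$,
the tuple $(y,y_k+q)$ is generic, and so has the same shape as $(y,y_k+q_m)$
for large $m$. Thus $F_m(y)=\one_S(y,y_k+q_m)$ tends to $F(y)=\one_S(y,y_k+q)$
in $L^1_{\rm loc}$. As $H$ acts continuously on $L^1_{\rm loc}$,
\[
\one_S(x,x_k+c_m)=F_m(h_m^{-1}x)\longrightarrow F(h^{-1}x)=\one_S(x,x_k+c)
\]
in $L^1(Z)$, as required.

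For a.e.\ $v$, the integrals $\int\Phi\phi_k\,dm_v$ and
$\int\Phi\bar\phi_k\,dm_v$ now vanish together. Both are zero if
$\bar\phi_k(v)=0$. Otherwise, since $\phi_k$ is spread, each is zero exactly
when $\Phi\equiv0$ on $[v]$. By \eqref{dis}, $\int\Phi\phi_k=0$ if and only if
$\int\Phi\bar\phi_k=0$. By Fubini's theorem, one of the two integrals over $z$
being compared vanishes for a.e.\ $x\in Z$ if and only if the other does.
Since $Z$ was arbitrary, their zero sets agree up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ec}]
There are countably many tuples of vertices, so we may fix one. Condition on
its positions $x$ and its induced graph $J$. For
$N\subseteq\{1,\dots,k\}$, let $S_{J,N}$ be the set of generic $(k+1)$-tuples
whose type is in $E$ when the first $k$ points induce $J$ and the last is
joined exactly to those indexed by $N$. The remaining vertices extend $x$ to a
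type in $E$ independently, each with the same probability. Hence almost surely
one of them does so if this probability is positive, and none does otherwise.
It is positive if and only if, for some $N$,
\[
\int\one_{S_{J,N}}(x,z)\prod_{i\in N}g(z-x_i)
\prod_{i\notin N}(1-g)(z-x_i)\,dz>0 .
\]
By Lemma~\ref{stein}, we may almost surely replace $g$ and $1-g$ by $\bar g$
and $\overline{1-g}$. The condition then says that $E$ is available at $x$.
\end{proof}

\section{Isomorphism results}\label{iso}

The results of this section do not need finite range. The first extends the
main theorem of \cite{bj}, and is proved by the same method. The graph $GR_n$
corresponds to the pattern in which the $2^n$ cubes at the origin are mixed
and all others are empty.

\begin{theorem}\label{unique}
Any two geometric $\pi$-graphs are isomorphic. In particular, if $g$ is cubical
with pattern $\pi$, then $G(g)$ has a unique isotype, which depends only on
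$\pi$.
\end{theorem}

\begin{proof}
We go back and forth between geometric $\pi$-graphs $G$ and $G'$, starting from
any one vertex of each. Suppose that tuples $x$ in $G$ and $y$ in $G'$ have the
same type, and let $v$ be a new vertex of $G$. By \eqref{pl}, a step map
$\gamma$ takes $x$ to $y$, and $z=\gamma(v)$ satisfies $Q(z-y_i)=Q(v-x_i)$. The
adjacencies of $v$ obey $\pi$ by ($i$). So ($ii$) supplies a vertex $w$ of $G'$
with $\tau(y,w)=\tau(x,v)$. Going back is symmetric. The last statement follows
from Corollary~\ref{pigraph}.
\end{proof}

When $U\ne0$ there are uncountably many types, and independent samples realize
different ones. We can still match the types in distribution.

\begin{theorem}\label{couple}
If $g$ and $g'$ are adapted to the same cell system and have the same pattern,
then $G(g)$ and $G(g')$ can be coupled to be isomorphic with probability $1$.
\end{theorem}

Taking the cells to be points gives the next corollary.

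\begin{corollary}\label{nop}
If $\{g=0\}=\{g'=0\}$ and $\{g=1\}=\{g'=1\}$ up to null sets, then $G(g)$ and
$G(g')$ can be coupled to be isomorphic with probability $1$. This applies to
the LARG models of any norm on $\R^n$, with any two densities and any two
values of $p\in(0,1)$.
\end{corollary}

The group $H$ gives further coincidences. Take a symmetric set of directions in
the plane such that it and its complement have positive measure in every arc.
Let $g$ be the indicator of the part of the unit disc in these directions. With
$U=\R^2$ and $H=SO(2)$, the function $g$ is adapted and has the same pattern as
the Euclidean LARG model. Up to isomorphism, that model can therefore be
generated with no randomness in the edges.

The proof of Theorem~\ref{couple} re-enumerates a sample by choosing random
vertices with prescribed laws. Tsirelson \cite{tsi} used this idea for random
dense sets without edges.

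\begin{proof}[Proof of Theorem~\ref{couple}]
Realize $G=G(g)$ and $G'=G(g')$ on separate probability spaces, each with an
infinite supply of extra independent uniform variables. We construct random
enumerations $a_1,a_2,\dots$ and $b_1,b_2,\dots$ of their vertices so that
$\tau(a_1,\dots,a_k)$ and $\tau(b_1,\dots,b_k)$ have the same law for all $k$.
Start with $a_1=X_1$ and $b_1=X_1'$.

Given $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_k)$, we go forth as follows. Let
$a_{k+1}$ be the unused vertex of $G$ of least index, and let $\nu_0$ be the
law of $\tau(a,a_{k+1})$. We examine $X_1',X_2',\dots$ in turn until one is
accepted as $b_{k+1}$. Let $W_j$ be the event that none of the first $j$ is
accepted, and define measures on $T_{k+1}$ by
\[
\mu_j=\Prob\big(W_{j-1},\ X_j'\notin b,\ \tau(b,X_j')\in\cdot\,\big),
\qquad \nu_j=\nu_{j-1}-(\mu_j\wedge\nu_{j-1}).
\]
If $W_{j-1}$ holds and $X_j'\notin b$, use a fresh uniform variable to accept
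$X_j'$ with probability equal to the value of
$d(\mu_j\wedge\nu_{j-1})/d\mu_j$ at $\tau(b,X_j')$.

Put $W=\bigcap_jW_j$ and $\nu=\lim_j\nu_j$. Then
$\nu_0-\nu=\Prob(W^c,\ \tau(b,b_{k+1})\in\cdot\,)$. By the induction hypothesis,
the projection of $\nu$ to $T_k$ is
$\lambda=\Prob(W,\ \tau(b)\in\cdot\,)$. We show that $\lambda=0$.

For each $j$, the measure $\Prob(W,\ X_j'\notin b,\ \tau(b,X_j')\in\cdot\,)$ is
at most $\mu_j-(\mu_j\wedge\nu_{j-1})$. This is singular to $\nu_j$, and hence
to $\nu$. So $\nu$ is concentrated on a Borel set $E$ such that, almost surely
on $W$, no vertex extends $b$ to a type in $E$. Theorem~\ref{ec} holds for all
tuples simultaneously, so it applies to the random tuples $a$ and $b$. Applied
to $G'$, it gives $\lambda(E^*)=0$. Applied to $G$, it shows that $\nu_0$-almost
every type in $E$ projects into $E^*$. Since $\nu\le\nu_0$, the measure
$\lambda$ is concentrated on $E^*$. Thus $\lambda=0$. It follows that $b_{k+1}$
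is almost surely defined, and that $\tau(b,b_{k+1})$ has law $\nu_0$.

At alternate steps we go back, exchanging the roles of the graphs, so every
vertex is eventually used. The sequences $(\tau(a_1,\dots,a_k))_k$ and
$(\tau(b_1,\dots,b_k))_k$ have the same law. Sample one sequence from this law,
and then sample each enumerated graph from its conditional distribution given
that sequence. In this coupling, $a_k\mapsto b_k$ is an isomorphism.
\end{proof}

\section{Non-isomorphism results for finite range}\label{none}

For functions of finite range, both theorems of Section~\ref{iso} have
converses.

\begin{theorem}\label{non}
Let $g$ have finite range, and suppose that it is not cubical. Then two
independent copies of $G(g)$ are almost surely non-isomorphic. If $0<g<1$ on a
set of positive measure, the same holds for two copies which share their
vertices and choose their edges independently.
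\end{theorem}

\begin{theorem}\label{classify}
For connection functions $g$ on $\R^n$ and $g'$ on $\R^{n'}$ of finite range,
the following are equivalent.
\begin{enumerate}
\item In some coupling, $G(g)\cong G(g')$ with positive probability.
\item In some coupling, $G(g)\cong G(g')$ with probability $1$.
\item For some linear isomorphism $L:\R^n\to\R^{n'}$, the functions $g$ and
$g'\circ L$ are adapted to a common cell system and have the same pattern.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{list}
Two cubical functions $g,g'$ of finite range give the same isotype if and only
if some linear isomorphism maps $\supp g$ onto $\supp g'$ and $\supp(1-g)$ onto
$\supp(1-g')$.
\end{corollary}

For example, let $0<r<1$, and let $g$ equal $1$ on $[-r,r]^n$, $p\in(0,1)$ on
the rest of $[-1,1]^n$, and $0$ elsewhere. The isotype is unique exactly when
$r$ is rational, and different rational $r$ give different isotypes.

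A homeomorphism $f$ \emph{carries} $Y$ to $Y'$ if $f(x+Y)=f(x)+Y'$ for all $x$.
It \emph{preserves} $Y$ if it carries $Y$ to itself. The proofs rest on the
following geometric theorem.

\begin{theorem}\label{alex}
Let $C$ be a compact neighbourhood of $0$ in $\R^n$.
\begin{enumerate}
\item If a homeomorphism $f:\R^n\to\R^{n'}$ carries $C$ to some set, then there
is a linear isomorphism $L$ such that $LY=Y'$ whenever $f$ carries $Y$ to $Y'$.
\item For any family of closed sets which includes $C$, the group of
homeomorphisms preserving all of them is $\Gamma_\cC$ for some cell system
$\cC$.
\end{enumerate}
\end{theorem}

The description of such maps goes back to Aleksandrov \cite{ale}, who traced
the non-affine ones to sets that he called quasi-cylinders. For norm balls it
is the classification of step-isometries in \cite{bbglw}, where extreme points
are also the starting point. We claim no priority for Theorem~\ref{alex}, but
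give a full proof, since we need it in this form and with no assumption on $C$.

\begin{lemma}\label{periodic}
If a homeomorphism $f$ carries a compact neighbourhood $C$ of $0$ to $C'$, then
for some linear isomorphism $L$, the map $f-L$ is periodic under a lattice of
full rank.
\end{lemma}

\begin{proof}
Let $e$ be an extreme point of $\conv C$. Then $2e$ is the sum of exactly one
ordered pair from $C$. Hence $f(x+2e)-f(x)$ is the sum of exactly one ordered
pair from $C'$. The summands can be exchanged, so they are equal. It follows
that $f(x+me)=f(x)+me'(x)$ for $m\in\N$, where $e'(x)=f(x+e)-f(x)$. If
$y-x\in C$, then $f(y+me)-f(x+me)$ stays in the compact set $C'$, so
$e'(y)=e'(x)$. Thus $e'$ is constant. Choose a basis of extreme points, and
define $L$ on it by $e\mapsto e'$. Then $f-L$ is periodic, and so bounded. As
$f$ is proper and onto, $L$ is injective and onto.
\end{proof}

A family $\cF$ of homeomorphisms of $\R^n$ is \emph{bounded} if each member is
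at bounded distance from the identity and all members preserve a common compact
neighbourhood $C$ of $0$. A set is \emph{invariant} if all members preserve it.
In coordinates $U\times\R^d$, a \emph{block} is a set
$\{u\}\times I_1\times\dots\times I_d$, where each $I_j$ is $\{z\}$ or
$(z,z+1)$ for an integer $z$.

\begin{lemma}\label{blocks}
For a bounded family $\cF$ there are coordinates $U\times\R^d$ in which all
members of $\cF$ are step maps and the invariant sets are exactly the unions of
blocks.
\end{lemma}

\begin{proof}
We may add inverses to $\cF$. A set $Y$ is then invariant if and only if it
contains
\[
O_f(v)=\{f(x+v)-f(x):x\in\R^n\}
\]
for all $v\in Y$ and $f\in\cF$. The invariant sets are closed under unions,
complements, closures, sums and negation. The points $v$ with $\{v\}$ invariant
form a closed group $P$.

By Lemma~\ref{periodic}, $f-\mathrm{id}$ is periodic for $f\in\cF$. Hence $f$
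is uniformly continuous, $O_f(v)$ is compact and connected, and, averaging over
a fundamental domain,
\begin{equation}\label{mean}
\text{the mean over $x$ of } f(x+v)-f(x)\text{ is }v .
\end{equation}
Consequently every face of an invariant closed convex set is invariant.
Likewise, if $Y$ is compact and invariant, then the extreme points of $\conv Y$
lie in $P$.

Let $W$ be an invariant subspace. The maps $w\mapsto f(x+w)-f(x)$, for
$f\in\cF$ and $x\in\R^n$, form a bounded family on $W$, and the induced maps
form one on $\R^n/W$. Invariant sets of the first family, and preimages of
invariant sets of the second, are invariant for $\cF$.

If $n=1$, then $\max C\in P$, so after scaling $P$ is $\R$ or $\Z$. The members
of $\cF$ are then step maps. By \eqref{mean},
\begin{equation}\label{interval}
O_f(s)\text{ is }\{s\}\text{ or an interval with $s$ in its interior,}
\end{equation}
and if $s\notin P$ the second case occurs for some $f$. So an invariant set and
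its complement are both open in $\R\setminus P$, which proves the lemma for
$n=1$.

In general, we show by induction on $n$ that invariant lines span $\R^n$. Let
$n\ge2$. The induction step follows from two claims.

\begin{claim}\label{c1}
There is an invariant line.
\end{claim}

\begin{claim}\label{c2}
If $n=2$, then there are two invariant lines.
\end{claim}

Indeed, if $n\ge3$ and $\ell$ is an invariant line, then $\R^n/\ell$ is spanned
by invariant lines. Their preimages are invariant planes which span $\R^n$, and
each is spanned by invariant lines.

To deduce the lemma, take invariant lines as axes. The coordinate hyperplanes
are invariant, so each $f\in\cF$ has the form $(f_1(x_1),\dots,f_n(x_n))$. Apply
the case $n=1$ to each coordinate, and let $U$ be the span of the axes on which
all $f_i$ are translations. The members of $\cF$ are now step maps, so blocks
are invariant. Also $O_f(v)=\prod_iO_{f_i}(v_i)$. By \eqref{interval},
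membership of an invariant set is therefore constant along each axis-parallel
segment inside a block, and so on the whole block.

\smallskip
We now prove Claim~\ref{c1}. Replace $C$ by the closure of its interior, and let
$e\in P$ be an extreme point of $\conv C$. The invariant set $Y=C-e$ lies in a
closed half-space bounded by a hyperplane through $0$, and $0$ is a
non-isolated point of $Y$. Let $\Sigma_\epsilon$ be the set of finite sums of
elements of $Y$ of norm less than $\epsilon$, and put
$K=\bigcap_{\epsilon>0}\overline{\Sigma_\epsilon}$. By uniform continuity, for
each $f$ and $\epsilon$ there is $\eta>0$ with
$f(x+\Sigma_\eta)\subseteq f(x)+\Sigma_\epsilon$ for all $x$. Hence $K$ is
invariant.

Let $K_\epsilon$ be the closed convex cone generated by the elements of $Y$ of
norm less than $\epsilon$. By Carath\'eodory's theorem and rounding of
coefficients, each point of $K_\epsilon$ is at distance at most $n\epsilon$
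from $\Sigma_\epsilon$. Therefore $K=\bigcap_\epsilon K_\epsilon$ is a closed
convex cone. It lies in a half-space, and it is nonzero by compactness of the
unit sphere. If $K\cap-K\ne0$, then this is a proper invariant subspace, and it
contains an invariant line by induction. Otherwise $K$ has an extreme ray. This
ray is invariant, and so is the line that it spans.

\smallskip
We now prove Claim~\ref{c2}. Choose coordinates $(t,w)$ with the vertical axis
invariant. Then $f(t,w)=(\hat f(t),f_t(w))$, with $f_t$ increasing. For $s$ in
the projection of $C$, let $\theta(s)=\max\{w:(s,w)\in C\}$. Since $f$ maps the
top points of the vertical sections of $x+C$ to those of $f(x)+C$, the graph of
$\theta$ is invariant. Any function $\psi$ with an invariant graph satisfies
\begin{equation}\label{graph}
f_{t+s}(w+\psi(s))-f_t(w)=\psi\big(\hat f(t+s)-\hat f(t)\big).
\end{equation}

If every $\hat f$ is a translation, then \eqref{graph} puts the graph of
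$\theta$ inside $P$. A closed subgroup of $\R^2$ with uncountable horizontal
projection contains a non-vertical line, and we are done.

Otherwise, scale $t$ so that the invariant points of the maps $\hat f$ are the
integers. By the case $n=1$, the interval $(0,1)$ is invariant for these maps
and lies in the projection of $C$. Let $\psi:(0,1)\to\R$ be any bounded
function with an invariant graph; the restriction of $\theta$ is one. The
compact set $O_f(s,\psi(s))$ is the graph of $\psi$ over $O_{\hat f}(s)$, which
for a suitable $f$ is a neighbourhood of $s$. So $\psi$ is continuous.

We show that $\psi$ has a limit at $0$. Let $(0,w_0)$ be a limit point of its
graph. The right side of \eqref{graph} does not depend on $w$, so neither does
$f_t(w+w_0)-f_t(w)$. As $f_t-\mathrm{id}$ is bounded, this difference equals
$w_0$. Thus $(0,w_0)\in P$, and the distance from $(s,\psi(s))$ to $P$ tends to
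$0$ with $s$. Fix $f$ such that $\hat f$ is not a translation. By uniform
continuity, the diameter of $O_f(s,\psi(s))$ tends to $0$ with $s$. The numbers
$s$ with $O_{\hat f}(s)=\{s\}$ form a discrete group, so for small $s>0$ the
set $O_{\hat f}(s)$ is an interval with $s$ in its interior.

If $\psi$ has no limit at $0$, then for some $\eta>0$ there are arbitrarily
small $s_1<s_2<s_3$ with $\psi(s_2)>\max\{\psi(s_1),\psi(s_3)\}+\eta$. Let $s$ be
the leftmost point where $\psi$ attains its maximum on $[s_1,s_3]$. If $s_3$ is
small enough, then $\psi$ varies by less than $\eta$ on $O_{\hat f}(s)$, so this
interval lies in $(s_1,s_3)$. On it we have $\psi\le\psi(s)$, with strict
inequality to the left of $s$. This contradicts \eqref{mean} for
$v=(s,\psi(s))$.

Let $Y$ be the closure of the graph of $\theta$ over $(0,1)$. The extreme points
of $\conv Y$ lie in $P$, so their first coordinates are $0$ or $1$. One of them
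has the form $(1,w_1)$. The function $s\mapsto w_1-\theta(1-s)$ then has an
invariant graph, so $\theta$ has a limit at $1$ as well as at $0$. Hence $Y$
has one point over $0$ and one over $1$, both in $P$, and $Y$ is the segment
between them. Translating it to the origin and taking sums and negatives, we
obtain a non-vertical invariant line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alex}]
(1) Take $L$ from Lemma~\ref{periodic}, so that $\kappa=L^{-1}f$ is at bounded
distance from the identity. Let $\cF$ consist of the maps
$x\mapsto\kappa^{-1}(\kappa(x)+a)$, $a\in\R^n$. A set $Y$ is invariant exactly
when $\{(\kappa(x),\kappa(y)):y-x\in Y\}$ is unchanged by translating both
entries together, that is, when $\kappa$ carries $Y$ to some set. In particular
$\cF$ is bounded.

Choose coordinates by Lemma~\ref{blocks}. The map $\kappa$ carries each point
of $U\times\Z^d$ to a point. It carries each axis to a closed connected
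subgroup, which is a subspace. As $\kappa-\mathrm{id}$ is bounded, each of these
points and axes is carried to itself. So $\kappa$ is a step map, and preserves
all unions of blocks. If $f$ carries $Y$ to $Y'$, then $Y$ is such a union, and
therefore $L^{-1}Y'=Y$.

(2) Let $\Gamma$ be the group in question. Let $\cF$ consist of its members at
bounded distance from the identity, and $H$ of its linear members. By (1) and
its proof, $\Gamma=H\cF$. In the coordinates of Lemma~\ref{blocks} the given
sets are unions of blocks, so $\cF$ is the group of all step maps. The group
$H$ is compact, because the given sets are closed and include $C$. It
normalizes $\cF$, so it permutes the blocks, which are the minimal non-empty
invariant sets. Hence it preserves $U\times\Z^d$ and its identity component
$U$, and permutes the open segments from $0$ to $\pm e_j$. Thus the coordinates
and $H$ form a cell system.
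\end{proof}

We next pass from graph isomorphisms to homeomorphisms. The extension argument
follows the one for step-isometries in \cite{bbglw}. If $g$ has finite range,
then $D=\{g*g>0\}$ is a bounded symmetric open set containing $0$. Define $D'$
from $g'$ in the same way.

\begin{lemma}\label{extend}
Let $g$ and $g'$ have finite range, and fix any coupling of $G(g)$ and $G(g')$.
\begin{enumerate}
\item Almost surely, every isomorphism $G(g)\to G(g')$ extends to a
homeomorphism, which carries $\overline D$ to $\overline{D'}$.
\item Fix Borel sets $Y,Y'$, and let $(\phi,\phi')$ be $(g,g')$ or
$(1-g,1-g')$. Almost surely, every such extension which carries $Y$ to $Y'$ also
carries $\supp(\phi\one_Y)$ to $\supp(\phi'\one_{Y'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Almost surely the vertex sets $V,V'$ are dense, and two distinct vertices
have a common neighbour exactly when their difference is in $D$, respectively
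$D'$. An isomorphism $f$ then satisfies $y-x\in D$ if and only if
$f(y)-f(x)\in D'$.

A convergent sequence in $V$ eventually lies in $w+D$ for some $w\in V$, so its
image is bounded. Suppose that $u_m,v_m\in V$ both tend to $x$, while
$f(u_m)\to y$ and $f(v_m)\to z$. Let $w\in V$ satisfy $f(w)\in y+D'+D'$. By
density, some $w_1\in V$ has $f(w_1)\in(y+D')\cap(f(w)+D')$. Then
$w_1-u_m\in D$ for large $m$, so
\[
w\in x+\overline D+D=x+D+D.
\]
Now choose $w_2\in V\cap(x+D)\cap(w+D)$. Since $w_2-v_m\in D$ for large $m$, we
get $f(w)\in z+\overline{D'}+D'=z+D'+D'$. Hence the compact set
$K=\overline{D'+D'}$ satisfies $y+K\subseteq z+K$, which forces $y=z$.

So $f$ extends continuously. The same holds for $f^{-1}$, and the extensions are
mutually inverse. Taking the closure of the set of pairs of vertices with
difference in $D$ shows that $\overline D$ is carried to $\overline{D'}$.

(2) Consider the pairs $(x,y)$ of distinct vertices with $y-x\in Y$ which are
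adjacent (if $\phi=g$) or non-adjacent (if $\phi=1-g$). A product of two balls
contains such a pair with probability $1$ or $0$, according as the integral of
$(\phi\one_Y)(y-x)$ over it is positive or zero. Using rational balls, we see
that the closure of this set of pairs is almost surely
$\{(x,y):y-x\in\supp(\phi\one_Y)\}$. The homeomorphism $f\times f$ maps it onto
the corresponding closure for $G(g')$.
\end{proof}

From now on we identify an isomorphism with its extension.

\begin{proof}[Proof of Theorem~\ref{non}]
By Theorem~\ref{alex}, the homeomorphisms preserving $\overline D$, $\supp g$
and $\supp(1-g)$ form a group $\Gamma_\cC$. By Lemma~\ref{extend} with
$Y=Y'=\R^n$, almost surely all isomorphisms between the two copies lie in it. If
$U=0$, then each cube is contained in or disjoint from each of the two supports,
and $g$ is cubical. So $U\ne0$.

Give $U$ an $H$-invariant Euclidean norm, and let $\rho(x,y)$ be the distance
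between the $U$-components of $x$ and $y$. The group $\Gamma_\cC$ preserves
$\rho$, and almost surely different unordered pairs of sample points have
different values of $\rho$. For independent samples this excludes any
isomorphism. For a shared sample it leaves only the identity. If $0<g<1$ on a
set of positive measure, then almost surely the two graphs disagree on one of
the pairs $\{X_{2i-1},X_{2i}\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{list}]
Necessity follows from Lemma~\ref{extend} and Theorem~\ref{alex}(1). For
sufficiency, we may assume that the supports for $g$ and $g'$ coincide. The
system $\cC$ in the last proof has $U=0$, since otherwise that proof would
contradict Theorem~\ref{unique}. Both functions are cubical for its grid, with
the same pattern, and Theorem~\ref{unique} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
By Theorem~\ref{couple}, (3) implies (2), which implies (1). Fix a coupling as
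in (1). Call a pair of Borel sets $(Y,Y')$ \emph{matched} if, almost surely,
every isomorphism carries $Y$ to $Y'$. The pair $(\overline D,\overline{D'})$ is
matched. Let $\mathcal I$ be the set of homeomorphisms which carry $Y$ to $Y'$
for all matched pairs of closed sets.

Under locally uniform convergence of maps and their inverses, the homeomorphisms
form a second countable space, and each pair of closed sets defines a closed
subset of it. So countably many pairs already define $\mathcal I$. Hence almost
surely all isomorphisms lie in $\mathcal I$, and in particular
$\mathcal I\ne\emptyset$. By Theorem~\ref{alex}(1), $\mathcal I$ contains a
linear map $L$. After changing coordinates in the second model, we may take $L$
to be the identity. All closed matched pairs now have the form $(Y,Y)$, and
$\mathcal I=\Gamma_\cC$ for a cell system $\cC$.

Let $(\phi,\phi')$ be $(g,g')$ or $(1-g,1-g')$, and let $Y$ be a Borel union of
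cells. The group $\Gamma_\cC$ preserves $Y$, so $(Y,Y)$ is matched. By
Lemma~\ref{extend}(2), so is $(\supp(\phi\one_Y),\supp(\phi'\one_Y))$. Using
\eqref{pl} for pairs, we conclude that
\begin{equation}\label{supports}
\supp(\phi\one_Y)=\supp(\phi'\one_Y),
\text{ and this set contains or misses each cell.}
\end{equation}

For a ball $B$, let $Y$ be the union of the cells with $m_v(B)>0$ and
$\int_B\phi\,dm_v=0$. By \eqref{dis}, $\supp(\phi\one_Y)$ misses $B$. By
\eqref{supports} it then misses every cell in $Y$. So $\phi$ vanishes a.e.\ on
$Y$, and hence so does $\bar\phi$. Letting $B$ run over the rational balls, we
see that $\phi$ is spread. The same holds for $\phi'$. Finally,
\eqref{supports} with $Y=\{\bar\phi=0\}$ shows that $\bar\phi'=0$ a.e.\ on this
set. By symmetry $\bar\phi=\bar\phi'$ a.e., which proves (3).
\end{proof}

\section{Non-classification for infinite range}\label{infinite}

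One might hope for a criterion that covers all connection functions. We show
that there is none, in the following precise sense. Identify functions that
agree a.e., and use the topology of $L^1_{\rm loc}$.

\begin{theorem}\label{wild}
For each $n\ge1$, the set of connection functions $g$ on $\R^n$ for which $G(g)$
has a unique isotype is not Borel.
\end{theorem}

We build functions in stages, as Petrov and Vershik \cite{pv} did for the
universal triangle-free graph. The use of ill-founded orders is like that in
S\'anchez Terraf's proof that bisimilarity is not Borel \cite{st}.

\begin{proof}
By considering functions of the first coordinate, we may assume that $n=1$. To
each linear order $\prec$ on $\N$ we assign, continuously, a function $g_\prec$
which has a unique isotype exactly when $\prec$ is not a well-order. This
suffices, because the well-orders are not a Borel set of linear orders
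\cite{kechris}.

\emph{Colours.} Extend $\prec$ by new elements
$\omega_0\prec\omega_1\prec\cdots$ above $\N$. List the finite binary words as
$s_0,s_1,\dots$. Make $s_j$ the root of a tree, and give it the label
$\omega_j$. In these trees a node with label $\alpha$ has one child with label
$\beta$ for each pair $(\beta,m)$ with $\beta\prec\alpha$ and $m\in\N$. A node is
named by its root and the sequence of pairs leading to it.

The \emph{colours} are the nodes, the infinite binary sequences (called
\emph{ends}), and three symbols $0,e,q$. The ends carry the Cantor topology, and
all other colours are isolated. We \emph{link} $0$ to every colour, $e$ to every
end, each end to its finite prefixes, and each node to its children. Links are
symmetric, and there are no others. A triple of colours is \emph{forbidden} if
one entry is $e$ and the other two are not linked. The forbidden triples form a
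clopen set, and none of them contains $0$.

\emph{The function.} We define an even colouring $c$ of $\R$, starting with
$c=0$ on $[-1,1]$. A \emph{request} consists of disjoint open rational intervals
$I_1,\dots,I_k$ of length less than $1$, and sets $O_1,\dots,O_k$. Each $O_i$
consists of one symbol, of one possible name of a node, or of all ends with a
given prefix. Put $R_m=12^m$. List all requests, independently of $\prec$ and
with repetitions allowed, so that the intervals of request $m$ lie in
$[-R_m/2,R_m/2]$.

Suppose that $c$ is defined on $[-R_m,R_m]$. Request $m$ is \emph{granted} if
its names are those of actual nodes, and no triple in
$O_i\times O_j\times c(I_i-I_j)$ with $i\ne j$ is forbidden. In that case we
colour each $t\in10R_m-I_i$ from $O_i$. If $O_i$ is the set of ends with prefix
$s$, we use $s$ followed by the binary digits of the fractional part of $t$. All
remaining points of $(R_m,R_{m+1}]$ receive colour $0$. Let $g_\prec$ be the
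indicator of $\{c=e\}$. On a bounded set it depends on finitely many comparisons
in $\prec$, so $\prec\mapsto g_\prec$ is continuous.

Give the pair $x,y$ the colour $c(x-y)$. No triangle has a forbidden triple of
colours. For suppose that none of its sides has colour $0$. The length of the
longest side lies in some $10R_m-I_i$. The second longest is at least half as
long, so its length lies in some $10R_m-I_j$ with the same $m$. The third length
is then in $I_j-I_i$, and $i\ne j$ because its colour is not $0$. Since request
$m$ was granted, the triple is not forbidden.

Almost surely, the vertices of $G(g_\prec)$ have two further properties.
\begin{itemize}
\item[(a)] Let $x_1,\dots,x_k$ be distinct vertices, and $a_1,\dots,a_k$ colours
with no triple $(a_i,a_j,c(x_i-x_j))$ forbidden. Then there are further vertices
$z$ with each $c(z-x_i)$ in any prescribed neighbourhood of $a_i$.
\item[(b)] No end is the colour of two different pairs, even if the pairs come
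from two independent samples.
\end{itemize}
For (a), note that $c$ is continuous outside a countable set, and so almost
surely at all $x_i-x_j$. Hence some request with $x_i\in I_i$ and with
arbitrarily small $O_i\ni a_i$ is granted. If it is request $m$, then any vertex
near $10R_m$ will do. Property (b) holds because each end colours only countably
many reals.

\emph{Well-orders.} Let $\prec$ be a well-order, and let $f$ be an isomorphism
between two samples satisfying (a). Call a set $A$ of colours \emph{respected}
if $c(x-y)\in A$ is equivalent to $c(f(x)-f(y))\in A$ for all distinct vertices
$x,y$. The respected sets include $\{e\}$, and are closed under complements and
arbitrary unions. Write $\Diamond A$ for the set of colours linked to a member
of $A$. If $A$ is open, then $c(x-y)\in\Diamond A$ if and only if some neighbour
$z\ne y$ of $x$ has $c(z-y)\in A$. This follows from (a) and the absence of
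forbidden triangles. So $\Diamond A$ is respected whenever $A$ is open and
respected.

The complement $A$ of $\{e\}\cup\Diamond\{e\}$ consists of $q$ and the nodes.
Thus $\{q\}=A\setminus\Diamond A$ and $\{0\}=\Diamond\{q\}$ are respected, and
hence so are the set $\mathcal E$ of ends and the set $\mathcal N$ of nodes. The
sets $N_r$ of nodes of depth $r$ are respected, since
$N_0=\mathcal N\cap\Diamond\mathcal E$ and
$N_{r+1}=(\mathcal N\cap\Diamond N_r)\setminus N_{r-1}$, with
$N_{-1}=\emptyset$. Let $N_r^\alpha$ be the set of nodes in $N_r$ of ordinal rank
at least $\alpha$. Then $N_r^{\alpha+1}=N_r\cap\Diamond N_{r+1}^\alpha$, and at
limit ordinals we take intersections, so these sets are respected too.

The rank of $s_j$ is the order type of the predecessors of $\omega_j$, so the
roots have distinct ranks. Therefore each $\{s_j\}$ is respected, and so is the
set $\mathcal E\cap\Diamond\{s_j\}$ of ends with prefix $s_j$. It follows that
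$f$ preserves the colour of each pair coloured by an end. Such pairs exist by
(a). By (b), independent samples are almost surely non-isomorphic.

\emph{Other orders.} Suppose that $\prec$ is not a well-order. Call a label
\emph{high} if there is an infinite descending sequence below it, and \emph{low}
otherwise. A node with a high label has infinitely many children with high
labels, and infinitely many with each low label. Matching children level by
level shows that the trees rooted at the $s_j$ are all isomorphic. Identify each
of them with one fixed tree. Every automorphism $\sigma$ of the rooted tree of
binary words now acts on the colours, preserving links and fixing $0,e,q$.

We go back and forth between two samples satisfying (a) and (b). We maintain a
finite map $x_i\mapsto y_i$ and an automorphism $\sigma$ with
$c(y_i-y_j)=\sigma c(x_i-x_j)$. Given a new vertex $x$, put
$a_i=\sigma c(x-x_i)$. No triple $(a_i,a_j,c(y_i-y_j))$ is forbidden. By (b), the
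ends among the colours $a_i$ and $c(y_i-y_j)$, $i<j$, are distinct. Choose $r$ so
large that their prefixes of length $r$ are distinct, and that all nodes among
these colours have roots of length at most $r$.

By (a), there is a new vertex $y$ such that $c(y-y_i)$ equals $a_i$ when $a_i$ is
not an end, and is an end with the same first $r$ digits when it is. Acting only
on the extensions of these prefixes, we find an automorphism $\sigma'$ which
sends each $a_i$ to $c(y-y_i)$ and fixes each $c(y_i-y_j)$. Add $x\mapsto y$, and
replace $\sigma$ by $\sigma'\sigma$. Going back is symmetric. Since $e$ is always
fixed, the limit map is a graph isomorphism, and $G(g_\prec)$ has a unique
isotype.
\end{proof}

\end{document}
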